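\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{df}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Raynaud's theorem for semisimple Hopf algebras over discrete valuation rings of mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Over a discrete valuation ring $V$ of mixed characteristic $(0,p)$ whose index of ramification $e$ is less than $p-1$, a finite flat commutative group scheme is determined by its generic fiber. We extend this theorem of Raynaud to all finite flat Hopf algebras with semisimple generic fiber, without assuming commutativity or cocommutativity. Homomorphisms between the generic fibers extend over $V$ and keep their rank in the special fiber. For arbitrary $e$ we prove sharp upper and lower bounds for the distance between two Hopf orders. The method uses no d\'evissage and no classification, and so it also gives a new proof of Raynaud's theorem. We apply it to extend homomorphisms over normal schemes and to show that universal $R$-matrices are integral.

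\section{Introduction}

Throughout, $V$ is a discrete valuation ring whose field of fractions $K$ has characteristic $0$ and whose residue field $k$ has characteristic $p>0$. We fix a uniformizer $\pi$ and define $e$ by $pV=\pi^eV$. Let $H$ be a finite dimensional Hopf algebra over $K$, with comultiplication $\Delta$, counit $\varepsilon$, and antipode $S$. A {\it Hopf order} of $H$ is a $V$-subalgebra $A$ which is a lattice in $H$ and satisfies $\Delta(A)\subseteq A\otimes_VA$, $\varepsilon(A)\subseteq V$, and $S(A)\subseteq A$. If $H$ is commutative, then it is semisimple, and its Hopf orders are the finite flat models of the corresponding group scheme. Our aim is to compare any two Hopf orders of any semisimple Hopf algebra.

\begin{thm}\label{T1}
Let $A$ and $B$ be Hopf orders of a semisimple Hopf algebra $H$ over $K$. Let $\delta$ be the least integer such that $\pi^\delta B\subseteq A$. Let $D$ be the image in $B_k$ of
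$$C:=\{x\in B\mid \Delta(x)\in A\otimes_VB\}.$$
Then $r:=\dim_KH/\dim_kD$ is an integer, and
\begin{equation}\label{F1}
\sum_{\ell\ \mathrm{prime}}(\ell-1)\ord_\ell(r)\ \le\ \delta\ \le\ e\ord_p(r).
\end{equation}
\end{thm}

If $A\subseteq B$, then $C=A$ and $D$ is the image of $A_k\to B_k$. For group schemes, $r$ is then the order of the kernel of the special fiber homomorphism. Both bounds in (\ref{F1}) are attained (Examples 1 and 2). Together they give $(p-1)\delta\le e\delta$, and hence our main application.

\begin{cor}\label{C1}
If $e<p-1$, then every semisimple Hopf algebra over $K$ has at most one Hopf order.
\end{cor}

Neither the bound on $e$ nor semisimplicity can be dropped (Examples 1 and 3). For $H$ commutative and cocommutative, Corollary \ref{C1} is Raynaud's theorem (\cite{R}, Theorem 3.3.3). His proof filters a group scheme by vector space schemes, which he classifies by extending the work of Oort and Tate \cite{OT}. Later proofs use Cartier modules \cite{Bon} or Breuil--Kisin modules \cite{Liu}, \cite{VZ}. These tools are not available for a general semisimple Hopf algebra. To our knowledge it is even open whether all of them are built from finite groups in the weak sense of \cite{ENO}.

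Orders of general semisimple Hopf algebras were first studied by Larson \cite{La}. For $A\subseteq B$ his results on integrals give $\delta\le e\ord_p(\dim_KH)$. The replacement of $\dim_KH$ by $r$ is essential for us, as $r$ also bounds $\delta$ from below. Over number rings, Meir \cite{M} proved that a semisimple Hopf algebra has finitely many Hopf orders. Cuadra and Meir showed that there may be none \cite{CM1}, and they proved uniqueness for some explicit families \cite{CM2}, \cite{CM3}.

The next result generalizes \cite{R}, Corollary 3.3.6.

\begin{cor}\label{C2}
Suppose that $e<p-1$. Let $A$ and $B$ be finite flat Hopf algebras over $V$ such that $A_K$ or $B_K$ is semisimple. Then each homomorphism of Hopf algebras $h:A_K\to B_K$ maps $A$ onto a direct summand of the $V$-module $B$. Thus $h$ extends to a homomorphism $A\to B$ whose two fibers have the same rank.
\end{cor}

\begin{cor}\label{C3}
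Suppose that $e<p-1$. Let $A$ be a Hopf order of a semisimple Hopf algebra $H$ over $K$. Then each universal $R$-matrix of $H$ lies in $A\otimes_VA$.
\end{cor}

For commutative group schemes of $p$ power order and arbitrary $e$, Bondarko \cite{Bon}, Liu \cite{Liu}, and Vasiu and Zink \cite{VZ} consider homomorphisms which are generically isomorphisms. They bound the exponent of the kernel of the special fiber in terms of $e$. We do not generalize that bound. Theorem \ref{T1} complements it, by showing that this kernel controls the distance between the two models.

\begin{cor}\label{C4}
Let $e$ be arbitrary. Let $f:G\to G'$ be a homomorphism of finite flat group schemes over $V$, not necessarily commutative, such that $f_K$ is an isomorphism. Then the order of $\Ker(f_k)$ annihilates $\mathcal O(G)/\mathcal O(G')$.
\end{cor}

Corollary \ref{C2} leads to an extension theorem over bases of any dimension, in the style of Tate's theorem on $p$-divisible groups (\cite{T}, Theorem 4) and of its truncated form (\cite{VZ}, Theorem 2).

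\begin{thm}\label{T2}
Let $\mathcal Y$ be a normal noetherian integral scheme whose function field $L$ has characteristic $0$. Suppose that, for every prime $p$, its local rings of dimension $1$ and residue characteristic $p$ have index of ramification less than $p-1$. Let $\mathcal A$ and $\mathcal B$ be finite locally free Hopf algebras over $\mathcal Y$ such that $\mathcal A_L$ or $\mathcal B_L$ is semisimple. Then each homomorphism $\mathcal A_L\to\mathcal B_L$ extends uniquely to a homomorphism $\mathcal A\to\mathcal B$.
\end{thm}

The two inequalities in (\ref{F1}) have different sources. For the upper bound we construct an order in $\End_K(H)$ on which the trace is divisible by $\pi^\delta$, and we express $r$ through the traces of its idempotents. For the lower bound we show that $r$ is the value at $1$ of a Hilbert polynomial of degree $\delta$, all of whose roots are roots of unity.

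Section 2 recalls a freeness theorem of Skryabin and the properties of integrals, and it draws some consequences of them. Section 3 treats the Hilbert polynomials. Theorem \ref{T1} is proved in Section 4, and the other statements above in Section 5. Section 6 contains bounds on indices and the examples.

\section{Coideal subalgebras and integrals}

We write $\Delta(x)=x_{(1)}\otimes x_{(2)}$ for comultiplications and $\rho(x)=x_{(0)}\otimes x_{(1)}$ for right coactions, omitting the summation signs. All Hopf algebras, modules, and comodules over a field are finite dimensional. In particular antipodes are bijective. In Sections 2 and 3, $k$ can be any algebraically closed field.

\begin{df}
Let $U$ be a Hopf algebra over $k$. A subalgebra $D\subseteq U$ is a right (resp. left) coideal subalgebra if $\Delta(D)$ lies in $D\otimes U$ (resp. in $U\otimes D$). We put $D^+:=D\cap\Ker(\varepsilon)$. A Hopf module over a right coideal subalgebra $D$ is a left $D$-module $M$ with a right $U$-comodule structure $\rho$ such that $\rho(dm)=\Delta(d)\rho(m)$ for $d\in D$ and $m\in M$.
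\end{df}

If $D$ is a right coideal subalgebra, then $\Delta(D^+)\subseteq D^+\otimes U+U\otimes D^+$. Hence $U/UD^+$ is a quotient of $U$ both as a coalgebra and as a left $U$-module.

\begin{df}
Gradings are indexed by $\mathbb Z$. A graded Hopf algebra is a Hopf algebra with a grading for which all structure maps have degree $0$ (there is no sign rule). The Hilbert polynomial of a graded vector space $M$ is
$$P_M(t):=\sum_i\dim(M_i)\,t^i\in\mathbb Z[t,t^{-1}].$$
We call $M$ connected if $\dim M_0=1$ and $M_i=0$ for $i<0$.
\end{df}

A graded Hopf algebra may have elements of both positive and negative degree. This will happen when neither of the two Hopf orders contains the other.

\subsection{Known results}

We use the following part of \cite{Sk}, Theorem 6.1.

\begin{thm}[Skryabin]\label{T3}
Let $D$ be a right coideal subalgebra of a finite dimensional Hopf algebra $U$ over a field. Then every Hopf module over $D$ is a free $D$-module.
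\end{thm}

In particular, $U$ is a free left $D$-module, and the Hopf module $D$ has no subobjects other than $0$ and $D$.

Let $H$ be a Hopf algebra over a field $K$ of characteristic $0$. By theorems of Larson and Radford \cite{LR1}, \cite{LR2}, it is semisimple if and only if $H^*$ is, and in that case $S^2=\id$. Suppose that $H$ is semisimple. Let $\lambda\in H^*$ be its regular character, and let $\Lambda\in H$ be the regular character of $H^*$ divided by $\dim_KH$. These are two-sided integrals, and $\lambda(\Lambda)=1$. In particular
\begin{equation}\label{F2}
\lambda(x_{(1)})x_{(2)}=x_{(1)}\lambda(x_{(2)})=\lambda(x)1.
\end{equation}
The bilinear form $\lambda(xy)$ is symmetric and nondegenerate, and the tensor $\Delta(\Lambda)$ is symmetric. Radford's trace formula \cite{Ra} says that
\begin{equation}\label{F3}
\Tr(T)=\lambda\big(S(\Lambda_{(2)})\,T(\Lambda_{(1)})\big)\qquad\text{for all }T\in\End_K(H).
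\end{equation}

\subsection{Basic lemmas}

\begin{lemma}\label{L1}
Let $H$ be semisimple over $K$. For $a\in H$ and $f\in H^*$ define $T_{a,f}\in\End_K(H)$ by $T_{a,f}(x):=ax_{(1)}f(x_{(2)})$. Then $\Tr(T_{a,f})=\lambda(a)f(\Lambda)$.
\end{lemma}
\pf By (\ref{F3}) and the symmetry of $\lambda$, the trace is $\lambda(a\Lambda_{(1)}S(\Lambda_{(3)}))f(\Lambda_{(2)})$. As $\Delta(\Lambda)$ is symmetric, $\Lambda_{(1)}\otimes\Lambda_{(2)}\otimes\Lambda_{(3)}$ is invariant under cyclic permutations. So the trace equals $\lambda(a\Lambda_{(2)}S(\Lambda_{(1)}))f(\Lambda_{(3)})$. It remains to note that $x_{(2)}S(x_{(1)})=\varepsilon(x)1$, because $S^2=\id$.\epf

Theorem \ref{T3} does not provide homogeneous bases. The next lemma is a substitute for them. Its proof is the usual uniqueness argument for Perron--Frobenius eigenvectors.

\begin{lemma}\label{L2}
Let $D$ be a graded right coideal subalgebra of a graded Hopf algebra $U$ over $k$. Then $P_U=P_D\,P_{U/D^+U}=P_D\,P_{U/UD^+}$.
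\end{lemma}
\pf It suffices to treat $U/D^+U$, as we can then pass to the opposite multiplication. For a graded Hopf module $M$ put $\overline M:=M/D^+M$. By Theorem \ref{T3} the functor $M\mapsto\overline M$ is exact, and $\overline M\ne0$ if $M\ne0$. We fix a real number $\tau>0$ and put
$$\varphi(M):=P_M(\tau)/P_{\overline M}(\tau)\qquad(M\ne0).$$
This number is a weighted mean, with positive weights, of the values of $\varphi$ on the composition factors of $M$. It does not change if we shift the grading. Graded Hopf modules are the graded modules over the finite dimensional smash product of $D$ and $U^*$, where $(U^*)_i:=(U_{-i})^*$. Hence there are finitely many simple ones up to shift. Let $M$ be a simple one on which $\varphi$ is maximal.

Let $M^*$ be the dual graded comodule, with the coaction for which the canonical element $w\in M\otimes M^*$ is coinvariant. Then $M\otimes M^*$ is a graded Hopf module, with $D$ acting on the first factor and $U$ coacting on both. As $\overline{M\otimes M^*}=\overline M\otimes M^*$, we have $\varphi(M\otimes M^*)=\varphi(M)$. So $\varphi$ is maximal on every composition factor of $M\otimes M^*$. One of these factors is $D$, because $D$ is simple and $d\mapsto dw$ is a nonzero morphism. Thus $\varphi(D)$ is the maximum of $\varphi$. In the same way it is the minimum. Therefore $\varphi(U)=\varphi(D)=P_D(\tau)$ for all $\tau>0$.\epf

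\begin{lemma}\label{L3}
Let $U$ be a graded Hopf algebra over $k$. Let $\alpha$ and $\beta$ be the least and the greatest $i$ for which $U_i\ne0$.

\smallskip{\bf (a)} There is a graded right coideal subalgebra $D$ with $U_\alpha\subseteq D\subseteq U_{\le0}$.

\smallskip{\bf (b)} For each such $D$, the quotient $U/UD^+$ is connected, its dimension is $\dim U/\dim D$, and its Hilbert polynomial has degree $\beta$.
\end{lemma}
\pf The set $D:=\{u\in U\mid\Delta(u)\in U_{\le0}\otimes U\}$ is a graded subalgebra. It is a right coideal by coassociativity. Applying $\id\otimes\varepsilon$ we see that $D\subseteq U_{\le0}$. If $i+j=\alpha$ and $U_j\ne0$, then $i\le0$; hence $U_\alpha\subseteq D$. This proves (a).

For any $D$ as in (a), $P_U$ and $P_D$ have the same lowest term. The highest term of $P_D$ has degree $0$, as $1\in D$. Now (b) follows from Lemma \ref{L2}.\epf

\section{Hilbert polynomials and bounds for their degrees}

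This section provides the tool for the lower bound in (\ref{F1}). Factorizations of Hilbert polynomials into cyclotomic polynomials have long been observed for finite dimensional Nichols algebras (see \cite{LL}). We need such a factorization for coideal subalgebras in characteristic $p$, and we give a complete proof. It uses Atiyah's construction of Adams operations from cyclic powers \cite{At}, with the cyclic permutation replaced by a braid. For quantum groups, the link between this braid and Adams operations goes back to Rosso and Jones \cite{RJ}.

\begin{prop}\label{P1}
Let $N$ be a connected graded left coideal subalgebra of a graded Hopf algebra $U$ over $k$. Then each complex root of $P_N$ is a root of unity.
\end{prop}
\pf The Drinfeld double of $U$ is graded if we put $(U^*)_i:=(U_{-i})^*$. It contains $U$ as a graded Hopf subalgebra, and its canonical $R$-matrix has degree $0$. So we can assume that $U$ has a universal $R$-matrix of degree $0$. The tensor category $\mathcal C$ of graded left $U$-modules is then braided.

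We call an object $Y$ of $\mathcal C$ {\it $N$-free} if it has a homogeneous basis over $N$. In that case $P_N$ divides $P_Y$. As $N$ is connected, direct summands of $N$-free objects are $N$-free. Moreover, if $Y$ is $N$-free, then so is $Z\otimes Y$ for each object $Z$. Indeed, $N$ acts on $Z\otimes Y$ through $\Delta(N)\subseteq U\otimes N$, so it suffices to consider the $N$-module $Z\otimes N$. The map $z\otimes n\mapsto n_{(1)}z\otimes n_{(2)}$ turns the action on the second factor into the diagonal action. It is bijective, with inverse $z\otimes n\mapsto S^{-1}(n_{(1)})z\otimes n_{(2)}$.

We interrupt the proof for two lemmas.

\begin{lemma}\label{L4}
There is a connected $N$-free object $X$ of $\mathcal C$ which has the trivial module $k$, placed in degree $0$, as a quotient.
\end{lemma}
\pf Let $D$ be as in Lemma \ref{L3}, let $X:=U/UD^+$, and let $q:U\to X$ be the projection. Then $X$ is a connected graded coalgebra, and its counit is a surjection of $U$-modules $X\to k$.

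We first show that $q$ is injective on $N$. Otherwise, let $n\ne0$ be a homogeneous element of $N\cap\Ker(q)$ of least degree $i$. We have $i>0$, as $q(1)\ne0$. Since $X$ is connected and $N$ is a left coideal,
$$q(n_{(1)})\otimes n_{(2)}=q(1)\otimes n+z\qquad\text{with }z\in X_{>0}\otimes N_{<i}.$$
Applying $\id\otimes q$ gives $(\id\otimes q)(z)=0$. So $z=0$ by the choice of $i$. The map
$$X\otimes U\to U\otimes_DU,\qquad q(u)\otimes v\mapsto u_{(1)}\otimes S(u_{(2)})v,$$
is well defined because $\Delta(D)\subseteq D\otimes U$. It turns the equality $q(n_{(1)})\otimes n_{(2)}=q(1)\otimes n$ into $n\otimes1=1\otimes n$. By Theorem \ref{T3}, $U$ is faithfully flat as a left $D$-module, so this forces $n\in D$. But $D\subseteq U_{\le0}$, which contradicts $i>0$.

Freeness now follows by an argument of Milnor and Moore \cite{MM}. Let $W\subseteq X$ be a graded complement of $N^+X$. The multiplication map $N\otimes W\to X$ is onto, as $N$ is connected. Put $\overline X:=X/N^+X$, and let $\theta:X\to X\otimes\overline X$ be induced by the comultiplication. Let $n\in N$ and $w\in W_j$. As $\Delta(N)\subseteq U\otimes N$ and $N$ acts on $\overline X$ through $\varepsilon$, we have
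$$\theta(nw)=nw_{(1)}\otimes\overline{w_{(2)}}\equiv q(n)\otimes\overline w\pmod{X\otimes\overline X_{<j}}.$$
Given a nonzero element of $N\otimes W$, we apply this to its nonzero component in $N\otimes W_j$ with $j$ maximal. Since $q$ is injective on $N$, the image of the element in $X$ is nonzero.\epf

Let $\mathcal G$ be the Grothendieck group of $\mathcal C$. It is a $\mathbb Z[t,t^{-1}]$-module, with $t$ raising all degrees by $1$.

\begin{lemma}\label{L5}
Let $\ell$ be a prime different from the characteristic of $k$. There is an additive map $\Psi:\mathcal G\to\mathbb Z[t,t^{-1}]$ such that $\Psi([k])=1$, such that $\Psi(ty)=t^\ell\Psi(y)$ for $y\in\mathcal G$, and such that $P_N$ divides $\Psi([Y])$ whenever $Y$ is $N$-free.
\end{lemma}
\pf Let $\zeta\in k$ be a primitive $\ell$-th root of unity. For an object $Y$, let $\gamma_Y$ be the automorphism of $Y^{\otimes\ell}$ given by the braiding
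$$Y\otimes Y^{\otimes(\ell-1)}\to Y^{\otimes(\ell-1)}\otimes Y.$$
It is the action of a fixed element of $U^{\otimes\ell}$ followed by the cyclic permutation of the factors. Let $Y[1]$ and $Y[\zeta]$ be its generalized eigenspaces for the eigenvalues $1$ and $\zeta$. They are direct summands of $Y^{\otimes\ell}$ in $\mathcal C$. We define
$$\Psi(Y):=P_{Y[1]}-P_{Y[\zeta]}.$$
Clearly $\Psi(k)=1$. A shift of the grading of $Y$ does not change the linear map $\gamma_Y$, so a shift by $1$ multiplies $\Psi(Y)$ by $t^\ell$. If $Y$ is $N$-free, then so are $Y^{\otimes\ell}$, $Y[1]$, and $Y[\zeta]$; hence $P_N$ divides $\Psi(Y)$.

It remains to prove additivity on an exact sequence $0\to Y'\to Y\to Y''\to0$. We filter $Y^{\otimes\ell}$ by the number of factors that lie in $Y'$. The map $\gamma_Y$ preserves this filtration and induces $\gamma_{Y'\oplus Y''}$ on the sum of its successive quotients. So we can assume that $Y=Y'\oplus Y''$. Then $Y^{\otimes\ell}$ is a direct sum of $2^\ell$ tensor products, which $\gamma_Y$ permutes. The two pure products contribute $\Psi(Y')+\Psi(Y'')$. As $\ell$ is prime, the others form orbits $\{T_j\}_{j\in\mathbb Z/\ell}$ of length $\ell$ with $\gamma_Y(T_j)=T_{j+1}$. On $\bigoplus_jT_j$, the map which multiplies $T_j$ by $\zeta^j$ conjugates $\gamma_Y$ into $\zeta\gamma_Y$. So the two generalized eigenspaces in $\bigoplus_jT_j$ have the same Hilbert polynomial, and the orbit contributes $0$.\epf

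We return to Proposition \ref{P1}. Let $Y_1,\dots,Y_s$ be the simple objects of $\mathcal C$ whose lowest nonzero component has degree $0$, up to isomorphism. They are finite in number because $U$ is finite dimensional, and their classes form a basis of $\mathcal G$ over $\mathbb Z[t,t^{-1}]$. Let $X$ be as in Lemma \ref{L4}. The surjection $Y_j\otimes X\to Y_j$ has a kernel concentrated in positive degrees. Hence the matrix of the endomorphism $[Z]\mapsto[Z\otimes X]$ of $\mathcal G$ has entries in $\mathbb Z[t]$ and is the identity modulo $t$. Its determinant $m(t)$ is therefore nonzero. By Cramer's rule there are objects $Z$ and $Z'$ such that
$$m(t)[k]=[Z\otimes X]-[Z'\otimes X].$$
Both objects on the right are $N$-free. Lemma \ref{L5} now shows that $P_N(t)$ divides $m(t^\ell)$ in $\mathbb Z[t,t^{-1}]$ for each prime $\ell$ different from the characteristic of $k$.

Let $\xi\in\mathbb C$ be a root of $P_N$. It is nonzero, as $P_N(0)=1$. The powers $\xi^\ell$ all lie in the finite set of roots of $m$. Two of them coincide, and so $\xi$ is a root of unity.\epf

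\begin{cor}\label{C5}
Let $U$, $\beta$, and $D$ be as in Lemma \ref{L3}, and put $r:=\dim U/\dim D$. Then $\beta\ge\sum_\ell(\ell-1)\ord_\ell(r)$.
\end{cor}
\pf We grade $U^*$ this time by $(U^*)_i:=(U_i)^*$. Let $N:=(U/UD^+)^*\subseteq U^*$. It is a subalgebra because $UD^+$ is a coideal, and it is a left coideal because $UD^+$ is a left ideal. By Lemma \ref{L3} (b), $N$ is connected, $P_N(1)=r$, and $\deg P_N=\beta$. As $P_N(0)=1$ and $P_N(1)\ne0$, Proposition \ref{P1} shows that $P_N$ is a product of cyclotomic polynomials $\Phi_j$ with $j>1$. If $j$ is a power of a prime $\ell$, then $\Phi_j(1)=\ell$ and $\deg\Phi_j\ge\ell-1$. Otherwise $\Phi_j(1)=1$. The inequality follows.\epf

\section{Proof of Theorem \ref{T1}}

There is a faithfully flat extension $V\subseteq V'$ such that $V'$ is a complete discrete valuation ring with uniformizer $\pi$ and algebraically closed residue field. Base change to $V'$ preserves the semisimplicity of $H$. It also commutes with the formation of $C$, which is the kernel of the map $B\to(H/A)\otimes_VB$ induced by $\Delta$. So it does not change $e$, $\delta$, or $r$. We can therefore assume that $V$ is complete and that $k$ is algebraically closed.

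Clearly $C$ is a $V$-subalgebra of $H$ and a lattice. If $x\in H$ satisfies $\Delta(x)\in A\otimes_VB$, then applying the counit to either factor shows that $x\in A\cap B$. Thus
$$C=\Delta^{-1}(A\otimes_VB)\subseteq A\cap B.$$
Let $H^{\cop}$ be $H$ with the opposite comultiplication. Then $O:=A^{\cop}\otimes_VB$ is a Hopf order of $H^{\cop}\otimes_KH$. The map $\Delta$ embeds $H$ into $H^{\cop}\otimes_KH$ as a right coideal subalgebra, and the resulting coaction on $H$ is
\begin{equation}\label{F4}
\rho(x)=x_{(2)}\otimes(x_{(1)}\otimes x_{(3)}).
\end{equation}
The $V$-module $\Delta(C)=\Delta(H)\cap O$ is a direct summand of $O$. It follows that $\rho(C)\subseteq C\otimes_VO$ and that $C_k$ embeds into $O_k$ as a right coideal subalgebra. Applying the counit of $A$ to (\ref{F4}) we also get
\begin{equation}\label{F5}
\Delta(C)\subseteq C\otimes_VB.
\end{equation}
Hence $D$ is a right coideal subalgebra of $B_k$. By Theorem \ref{T3}, $r$ is an integer.

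\subsection{The upper bound}\label{UB}

The next lemma extends to $C$ the self-duality of Hopf orders which underlies Larson's work \cite{La}.

\begin{lemma}\label{L6}
Let $c\in K$ be such that $\lambda(C)=cV$. Then the pairing $(x,y)\mapsto\lambda(xy)/c$ on $C$ is perfect.
\end{lemma}
\pf Let $\mu:C_k\to k$ be the reduction of $\lambda/c$. It is nonzero, and $\mu(xy)=\mu(yx)$. So
$$I:=\{x\in C_k\mid\mu(xC_k)=0\}$$
is a two-sided ideal different from $C_k$. By (\ref{F2}) and (\ref{F4}), the coaction of $O_k$ on $C_k$ satisfies $\mu(z_{(0)})z_{(1)}=\mu(z)1$ for all $z\in C_k$. For $x\in I$ and $y\in C_k$ we therefore have, in $O_k$,
$$\mu(x_{(0)}y)x_{(1)}=\mu(x_{(0)}y_{(0)})x_{(1)}y_{(1)}S(y_{(2)})=\mu(xy_{(0)})S(y_{(1)})=0.$$
Thus $\rho(I)\subseteq I\otimes O_k$, and $I$ is a proper Hopf submodule of $C_k$. By Theorem \ref{T3} we get $I=0$.\epf

Let $b\in K$ be such that $\lambda(B)=bV$. By Lemma \ref{L6}, the dual lattice of $C$ for the form $\lambda(xy)$ is $c^{-1}C$. The same lemma, applied to the pair $(B,B)$, shows that the dual lattice of $B$ is $b^{-1}B$. From $C\subseteq B$ we obtain
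$$(c/b)B\subseteq C\subseteq A.$$
By the definition of $\delta$, this means that $c\in\pi^\delta bV$.

Let $B^*:=\Hom_V(B,V)\subseteq H^*$, and let $f\in B^*$. For $a\in B$ the operator $T_{a,f}$ of Lemma \ref{L1} preserves $B$, so its trace $\lambda(a)f(\Lambda)$ lies in $V$. Thus $bf(\Lambda)\in V$. For $a\in C$ it follows that
\begin{equation}\label{F6}
\Tr(T_{a,f})\in cf(\Lambda)V\subseteq\pi^\delta V.
\end{equation}

Let $E\subseteq\End_V(B)$ be the $V$-span of the operators $T_{a,f}$ with $a\in C$ and $f\in B^*$. It contains $T_{1,\varepsilon}=\id$. It is a subalgebra by (\ref{F5}) and the formula
$$T_{a,f}T_{a',f'}(x)=aa'_{(1)}x_{(1)}\,f(a'_{(2)}x_{(2)})f'(x_{(3)}).$$
Let $M_1,\dots,M_s$ be the distinct composition factors of the $E$-module $B_k$, and let $n_1,\dots,n_s$ be their multiplicities. As $V$ is complete and $k$ is algebraically closed, there are idempotents $\eta_i\in E$ such that $\eta_iM_j$ has dimension $1$ if $i=j$ and is zero otherwise. By (\ref{F6}),
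\begin{equation}\label{F7}
n_i=\dim_k(\eta_iB_k)=\mathrm{rank}_V(\eta_iB)=\Tr(\eta_i)\in\pi^\delta V.
\end{equation}

An $E$-submodule of $B_k$ is stable under the operators $T_{a,\varepsilon}$ and $T_{1,f}$. So it is a left $D$-submodule and a right coideal. Hence each $M_i$ is a Hopf module over $D$, and by Theorem \ref{T3} its dimension is $r_i\dim_kD$ for some integer $r_i$. Counting dimensions and using (\ref{F7}), we find
\begin{equation}\label{F8}
r=n_1r_1+\dots+n_sr_s\in\pi^\delta V.
\end{equation}
This is the inequality $\delta\le e\ord_p(r)$.

\subsection{The lower bound}\label{LB}

Let $n:=\dim_KH$. We choose a basis $x_1,\dots,x_n$ of $B$ and integers $d_1,\dots,d_n$ such that the elements $\pi^{d_j}x_j$ form a basis of $A$. Then $\delta=\max_jd_j$. We put $\alpha:=\min_jd_j$.

Let $F_i\subseteq B_k$ be the image of $B\cap\pi^{-i}A$. It is spanned by the images of those $x_j$ for which $d_j\le i$. Likewise, the image of $(B\otimes_VB)\cap\pi^{-i}(A\otimes_VA)$ in $B_k\otimes B_k$ is $\sum_jF_j\otimes F_{i-j}$. As $A$ and $B$ are Hopf orders, we get $1\in F_0$, $\varepsilon(F_{-1})=0$, $S(F_i)\subseteq F_i$, and
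$$F_iF_j\subseteq F_{i+j},\qquad\Delta(F_i)\subseteq\sum_jF_j\otimes F_{i-j}.$$
Therefore $U:=\bigoplus_iF_i/F_{i-1}$ is a graded Hopf algebra over $k$ of dimension $n$. The least and the greatest degree occurring in $U$ are $\alpha$ and $\delta$.

We give $D$ the induced filtration. Using a basis of the second tensor factor which is adapted to the filtration, we see that
$$\Delta(D\cap F_i)\subseteq(D\otimes B_k)\cap\sum_jF_j\otimes F_{i-j}=\sum_j(D\cap F_j)\otimes F_{i-j}.$$
Hence $D':=\bigoplus_i(D\cap F_i)/(D\cap F_{i-1})$ is a graded right coideal subalgebra of $U$, of the same dimension as $D$.

As $C\subseteq A\cap B$, we have $D\subseteq F_0$. On the other hand $\pi^{-\alpha}A\subseteq B$, so that
$$\Delta(\pi^{-\alpha}A)\subseteq A\otimes_V\pi^{-\alpha}A\subseteq A\otimes_VB.$$
Thus $\pi^{-\alpha}A\subseteq C$ and $F_\alpha\subseteq D$. We conclude that $U_\alpha\subseteq D'\subseteq U_{\le0}$. Corollary \ref{C5} applies to $U$ and $D'$, and it gives $\delta\ge\sum_\ell(\ell-1)\ord_\ell(r)$. This completes the proof of Theorem \ref{T1}.\epf

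\section{Proofs of Corollaries \ref{C1} to \ref{C4} and Theorem \ref{T2}}

\subsection{The corollaries}

Let $e<p-1$, and let $A$ and $B$ be Hopf orders of a semisimple Hopf algebra. By (\ref{F1}) we have $(p-1)\ord_p(r)\le\delta\le e\ord_p(r)$. Hence $\ord_p(r)=0$ and $\delta=0$, that is, $B\subseteq A$. By symmetry $A=B$. This is Corollary \ref{C1}.

In the situation of Corollary \ref{C2}, let $J:=h(A_K)$. If $A_K$ is semisimple, then so is its quotient $J$. If $B_K$ is semisimple, then so are $B_K^*$, its quotient $J^*$, and hence $J$. Both $h(A)$ and $B\cap J$ are Hopf orders of $J$; for the second one we use that it is a direct summand of the $V$-module $B$. They are equal by Corollary \ref{C1}, which gives Corollary \ref{C2}.

A universal $R$-matrix $R\in H\otimes_KH$ defines a homomorphism of Hopf algebras $(H^*)^{\cop}\to H$ by $f\mapsto(f\otimes\id)(R)$. The lattice $A^*:=\Hom_V(A,V)$ is a Hopf order of $(H^*)^{\cop}$. By Corollary \ref{C2} we have $(f\otimes\id)(R)\in A$ for all $f\in A^*$. Thus $R\in A\otimes_VA$, as claimed in Corollary \ref{C3}.

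For Corollary \ref{C4} we apply Theorem \ref{T1} to $A:=\mathcal O(G')\subseteq B:=\mathcal O(G)$. The algebra $B_K$ is semisimple because $G_K$ is \'etale. Here $D$ is the algebra of functions on the image of $f_k$, so $r$ is the order of $\Ker(f_k)$. By (\ref{F1}) we have $rB\subseteq\pi^\delta B\subseteq A$.\epf

\subsection{Normal schemes}

We prove Theorem \ref{T2}. A homomorphism $h:\mathcal A_L\to\mathcal B_L$ is a rational section of the locally free sheaf $\mathcal Hom_{\mathcal O_{\mathcal Y}}(\mathcal A,\mathcal B)$. As $\mathcal Y$ is normal, it is a global section as soon as it is regular at each point of codimension $1$. It is then the unique extension of $h$, and it respects the Hopf algebra structures because it does so over $L$.

At points of positive residue characteristic we apply Corollary \ref{C2}. For the other points we note that the proof of (\ref{F8}) made no use of the characteristic of $k$. If that characteristic is $0$, then $r$ is a unit, and (\ref{F8}) gives $\delta\le0$, that is, $B\subseteq A$. So Hopf orders of semisimple Hopf algebras are unique in this case too, and the proof of Corollary \ref{C2} applies.\epf

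\section{Bounds on indices, and examples}

\begin{prop}\label{P2}
Let $A\subseteq B$ be Hopf orders of a semisimple Hopf algebra of dimension $n$ over $K$. Let $n/r$ be the rank of $A_k\to B_k$. Then
$$\frac n2\sum_\ell(\ell-1)\ord_\ell(r)\ \le\ \mathrm{length}_V(B/A)\ \le\ \frac n2\,e\ord_p(r).$$
If $e=p-1$, then $r$ is a power of $p$ and both inequalities are equalities.
\end{prop}
\pf We use the reduction and the notations of Section 4. Here $C=A$. Let $\nu$ be such that $(c/b)V=\pi^\nu V$. By Lemma \ref{L6}, for the form $\lambda(xy)/b$ the lattice $B$ is self-dual and the dual of $A$ is $\pi^{-\nu}A$. So the multiset $\{d_1,\dots,d_n\}$ is stable under $d\mapsto\nu-d$. Its least element is $0$, because $A\subseteq B$ and $1\notin\pi B$. Hence $\nu=\delta$, and the length of $B/A$ is $\sum_jd_j=n\delta/2$. All assertions now follow from (\ref{F1}).\epf

\noindent{\bf Example 1.} Let $V$ be complete, with $e\ge p-1$. By \cite{OT} there is a group scheme of order $p$ over $V$ with algebra $B=V[x]/(x^p-x)$ for which $A:=V[\pi x]$ is also a Hopf order. Here $r=p$ and $\delta=p-1$. Thus the lower bound in (\ref{F1}) is attained, and the conclusion of Corollary \ref{C1} fails over every such $V$.

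\medskip\noindent{\bf Example 2.} Suppose that $K$ contains a primitive $p^m$-th root of unity. Let $\Gamma$ be cyclic of order $p^m$, let $A:=V[\Gamma]$, and let $B$ be the maximal order of $K[\Gamma]$. The inclusion $A\subseteq B$ corresponds to a homomorphism $\mathbb Z/p^m\to\mu_{p^m}$ which is trivial on the special fiber. So $r=p^m$. The primitive idempotents form a basis of $B$, and their coefficients with respect to $\Gamma$ lie in $p^{-m}V^\times$. Hence $\delta=me$, and the upper bound in (\ref{F1}) is attained.

\medskip\noindent{\bf Example 3.} Let $H$ be Sweedler's Hopf algebra of dimension $4$. It is generated by $g$ and $x$, with $g^2=1$, $x^2=0$, $gx=-xg$, $\Delta(g)=g\otimes g$, and $\Delta(x)=x\otimes1+g\otimes x$. For each $i\in\mathbb Z$ the elements $g$ and $\pi^ix$ generate a Hopf order, and these orders are distinct. So semisimplicity is needed in Theorem \ref{T1} and in Corollary \ref{C1}, whatever the value of $e$.

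\end{document}
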